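\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,esint,lmodern,geometry}

\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Sn{{\mathbb{S}^n}}
\newcommand\D{\mathbb{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Geometric means of Neumann eigenvalues on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among subsets of $\Sn$ of given volume, two disjoint equal geodesic balls are known to maximize the harmonic mean of the Neumann eigenvalues $\mu_2,\dots,\mu_{n+1}$. We strengthen this, in every dimension and for every volume, to a sharp inequality which interpolates between the harmonic and the geometric mean. The weight of the geometric mean is bounded below by a positive absolute constant, and tends to $1$ for sets of small relative volume in high dimension. We prove that two balls maximize the geometric mean itself when the relative volume is close to $1$, uniformly in $n$, and when $n=2$ and the area is small. It follows that, among plane domains of given area, the disc maximizes $\mu_1\mu_2$ and two equal discs maximize $\mu_2\mu_3$.
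\end{abstract}
\maketitle

\section{Introduction}
Consider an open Lipschitz subset $\Om$ of the unit sphere $\Sn\subset\R^{n+1}$, $n\ge2$, with $0<|\Om|<|\Sn|$. We list the Neumann eigenvalues of its Laplace--Beltrami operator, with multiplicity, as
\[0=\mu_0(\Om)\le\mu_1(\Om)\le\mu_2(\Om)\le\cdots\]
and agree that $1/0=+\infty$. Let $B$ be a geodesic ball of volume $|\Om|/2$, let $R\in(0,\pi/2)$ be its radius, and put
\[\lambda=\mu_1(B),\qquad \theta=\frac{|\Om|}{|\Sn|}.\]
Bucur, Martinet and Nahon \cite{BMN} proved that the harmonic mean of $\mu_2(\Om),\dots,\mu_n(\Om)$ is at most $\lambda$, and asked whether $\mu_{n+1}(\Om)$ can be included. Chen and Yang \cite[Theorem 1.1]{CY} showed that it can:
\begin{equation}\label{harm}
\frac1n\sum_{i=2}^{n+1}\frac1{\mu_i(\Om)}\ge\frac1\lambda,
\end{equation}
with equality if and only if $\Om$ is the union of two disjoint equal balls. Their theorem also holds in the Euclidean and hyperbolic spaces. The subject of this paper is the stronger inequality
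\begin{equation}\label{geom}
\prod_{i=2}^{n+1}\mu_i(\Om)\le\lambda^n .
\end{equation}

The background is the corresponding problem for one ball. By the theorems of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}, the ball is the only maximizer of $\mu_1$ among Euclidean domains of given volume. Ashbaugh and Benguria \cite{AB93} conjectured that it also maximizes the harmonic mean of $\mu_1,\dots,\mu_n$. Xia and Wang \cite{XW} obtained $n-1$ terms, and He, Li and Tang \cite{HLT} settled the conjecture in 2026. Li and Wang \cite{LW} then proved stability estimates. For plane domains of area $\pi$ they also obtained a bound equivalent to the minimality of the disc for $(1+\mu_1)^{-1}+(1+\mu_2)^{-1}$. The still stronger assertion that the disc maximizes $\mu_1\mu_2$ is a question usually attributed to Iwaniec, and as far as we know it has remained open. For means of eigenvalues of triangles see \cite{LS,DS}.

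For domains in a hemisphere, the bounds on $\mu_1$ and on the harmonic means with $n-1$ and $n$ terms are in \cite{AB95}, \cite{BBC} and \cite{YZ} respectively. For $\mu_1$, the recent preprint \cite{YL} replaces the inclusion by a volume condition. The maximality of two balls for $\mu_2$, and the folded test functions used to prove it, go back to Girouard, Nadirashvili and Polterovich \cite{GNP} and to Bucur and Henrot \cite{BH}; see \cite{FL} for the hyperbolic space.

Our first result has no restriction on the dimension or on the volume.

\begin{theorem}\label{thm1}
Let $\Om\subset\Sn$ be an open Lipschitz set with $0<\theta<1$, and let
\[\kappa=\frac{n-1}{n+2}\Big(1-\frac1{\sqrt{n+9}}\Big)\frac{\cos^2R}{1-\theta^{2/n}}\in(0,1).\]
Then
\begin{equation}\label{mixed}
\frac{1-\kappa}{n}\sum_{i=2}^{n+1}\frac1{\mu_i(\Om)}+\kappa\Big(\prod_{i=2}^{n+1}\frac1{\mu_i(\Om)}\Big)^{1/n}\ge\frac1\lambda,
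\end{equation}
with equality if and only if $\Om$ is the union of two disjoint equal geodesic balls. Moreover, $\kappa\to1$ whenever $n\to\infty$ and $\theta\to0$.
\end{theorem}

The left side of \eqref{mixed} decreases as $\kappa$ increases. The case $\kappa=0$ is \eqref{harm} and the case $\kappa=1$ is \eqref{geom}. Our second result reaches $\kappa=1$.

\begin{theorem}\label{thm2}
There is an absolute constant $\eps_0>0$ such that \eqref{geom} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge2$ and $1-\eps_0\le\theta<1$;
\item[(ii)] $n=2$ and $0<\theta\le\eps_0$.
\end{itemize}
In both cases, equality holds if and only if $\Om$ is the union of two disjoint equal geodesic balls.
\end{theorem}

\begin{corollary}\label{cor1}
There is an absolute constant $\kappa_0>0$ such that \eqref{mixed} holds with $\kappa=\kappa_0$ for all $n\ge2$ and all $\theta\in(0,1)$.
\end{corollary}

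In the limit of vanishing area, the proof of (ii) settles the planar problem completely, both for one disc and for two. Let $\lambda_0=(j'_{1,1})^2=3.38995\ldots$ be the first positive Neumann eigenvalue of the unit disc $\D$.

\begin{corollary}\label{cor2}
Every bounded open Lipschitz set $\Om\subset\R^2$ satisfies
\[|\Om|^2\mu_1(\Om)\mu_2(\Om)\le(\pi\lambda_0)^2,\qquad |\Om|^2\mu_2(\Om)\mu_3(\Om)\le(2\pi\lambda_0)^2 .\]
Equality holds exactly for a disc in the first inequality, and exactly for two disjoint equal discs in the second.
\end{corollary}

We do not prove \eqref{geom} for the remaining volumes, and we have not computed $\eps_0$.

The proof of Theorem \ref{thm1} starts from the mass and energy comparison of \cite{HLT,CY}. The new point is to bound the remainder in that comparison from below by a determinant, by transplanting mass to an ellipsoid. For Theorem \ref{thm2} we leave the eigenfunctions of the ball, and give each test function its own shape, depending on the eigenvalues of $\Om$. Such a family is not invariant under rotations, so its axes cannot be chosen after the fold and the center, as they are in \cite{BMN}. We choose all three at once.

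Section \ref{sec2} contains this topological argument. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} and the corollaries in Section \ref{sec4}. Section \ref{sec5} collects extensions and questions. An explicit computation on the disc is postponed to the appendix.

\section{Topological results}\label{sec2}
\noindent{\bf Notations.} Let $e_1,\dots,e_{n+1}$ be the canonical basis of $\R^{n+1}$ and $H=\{x\in\Sn:x_{n+1}>0\}$. We center $B$ at $e_{n+1}$ and write $x=(\omega\sin r,\cos r)$ with $\omega\in\mathbb S^{n-1}$. For $a\in\Sn$, the projection on $a^\perp$, the reflection in $a^\perp$ and the fold onto $\{x\cdot a\le0\}$ are
\[\pi_ax=x-(x\cdot a)a,\qquad R_ax=x-2(x\cdot a)a,\qquad F_ax=x-2(x\cdot a)_+a .\]
Note that $F_{-a}=R_aF_a$. A Lipschitz map $\Phi:\overline H\to\R^n$ is \emph{admissible} if each $\Phi_i$ is odd in $x_i$ and even in $x_j$ for $j\ne i$, $j\le n$. We extend it to $\Sn$ as an even function of $x_{n+1}$, so that it depends only on $(x_1,\dots,x_n)$.

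\medskip
\noindent{\bf Counting orbits of zeroes.} Let $\mathcal V$ be the manifold of orthonormal $n$-frames $\xi=(\xi_1,\dots,\xi_n)$ in $\R^{n+1}$. The next lemma is proved by the classical comparison with a model map (see \cite[Section 2.2]{Ma}). It uses the same reflection symmetry as the count modulo $4$ in \cite{BMN}. Part (b) is a known Borsuk--Ulam theorem for Stiefel manifolds; compare \cite{FH}.

\begin{lemma}\label{top}
\begin{itemize}
\item[(a)] Let $f_{ij}:\Sn\times\mathcal V\to\R$, for $1\le i\le n$ and $0\le j\le i$, be continuous, odd in $\xi_i$ and even in the other $\xi_k$. Assume that $f_{ij}(-a,R_a\xi)=f_{ij}(a,\xi)$. Then the $f_{ij}$ have a common zero.
\item[(b)] Let $f_{ij}:\mathcal V\to\R$, for $0\le j<i\le n$, be continuous, odd in $\xi_i$ and even in the other $\xi_k$. Then the $f_{ij}$ have a common zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $n$ sign changes and the involution $(a,\xi)\mapsto(-a,R_a\xi)$ generate a free action of $(\mathbb Z/2)^{n+1}$. The quotient is a closed manifold of dimension $n(n+3)/2$, which is also the number of functions. The families $(f_{ij})$ with the stated symmetries are the sections of a vector bundle of that rank over the quotient. The parity of the number of zeroes of a smooth section transverse to the zero section does not depend on the section. It is even if some continuous section has no zero. It is therefore enough to find one family with exactly one orbit of zeroes, all nondegenerate. Take
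\[f_{i0}=\xi_i\cdot a,\qquad f_{ij}=\xi_i\cdot\pi_ae_j\quad(1\le j\le i).\]
At a zero, $\xi$ is a basis of $a^\perp$, and the equations $f_{i1}=0$ give $\pi_ae_1=0$, that is $a=\pm e_1$. Then $\xi_i\perp e_1,\dots,e_i$, so $\xi_i=\pm e_{i+1}$ by descending induction. These $2^{n+1}$ points form one orbit.

At $a=e_1$, $\xi_i=e_{i+1}$, a tangent vector consists of $\dot a\perp e_1$ and $\dot\xi_i=Ke_{i+1}$ with $K$ skew-symmetric. Suppose that it annihilates all the $f_{ij}$. Since $\dot f_{i1}=-\dot a\cdot e_{i+1}$, we get $\dot a=0$. The other equations then read $e_j\cdot Ke_{i+1}=0$ for $1\le j\le i$, so $K=0$.

(b) Argue in the same way with the group $(\mathbb Z/2)^n$ and the model $f_{ij}=\xi_i\cdot e_{j+1}$.
\end{proof}

\begin{proposition}\label{fold}
For every admissible $\Phi$ there is a measurable $\rho:H\to[0,1]$ with $\int_H\rho=|\Om|/2$ such that
\begin{equation}\label{ray}
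\mu_{i+1}(\Om)\int_H\rho\,\Phi_i^2\le\int_H\rho\,|\nabla\Phi_i|^2,\qquad i=1,\dots,n.
\end{equation}
If $\Om\cap(-\Om)=\emptyset$, there is also a $\rho:H\to[0,1]$ with $\int_H\rho=|\Om|$ for which \eqref{ray} holds with $\mu_i(\Om)$ in place of $\mu_{i+1}(\Om)$.
\end{proposition}

\begin{proof}
Let $u_0,u_1,\dots$ be orthonormal eigenfunctions of $\Om$, and set
\[\varphi_i(x)=\Phi_i(\xi_1\cdot F_ax,\dots,\xi_n\cdot F_ax),\qquad f_{ij}(a,\xi)=\int_\Om\varphi_iu_j .\]
Lemma \ref{top}(a) gives $(a,\xi)$ such that each $\varphi_i$ is orthogonal to $u_0,\dots,u_i$. Hence $\mu_{i+1}(\Om)\int_\Om\varphi_i^2\le\int_\Om|\nabla\varphi_i|^2$.

We have $\varphi_i=\Phi_i\circ O\circ F_a$ with $O$ an isometry. The map $O\circ F_a$ sends the measure $1_\Om\,dx$ to a density which is at most $2$ and vanishes almost everywhere outside some open hemisphere. Move the part of this density lying in $-H$ to $H$ by $x\mapsto-x$, which leaves $\Phi_i^2$ and $|\nabla\Phi_i|^2$ unchanged. An open hemisphere contains no antipodal pair, so the new density is still at most $2$. We call it $2\rho$. For the last assertion, omit the fold and use Lemma \ref{top}(b).
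\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}
Throughout the rest of the paper we write
\[s=\sin R,\qquad \Lambda=\lambda s^2,\qquad \gamma=\frac{\cos^2R}{1-\theta^{2/n}},\qquad b=\sqrt n\cos R,\qquad I_k=\int_0^{\pi/2}\sin^k .\]
Wallis' identity $I_kI_{k-1}=\frac\pi{2k}$ gives $\frac{\pi}{2(k+1)}\le I_k^2\le\frac\pi{2k}$. We shall also use
\begin{equation}\label{mills}
\int_0^r\sin^{k-1}\ \ge\ \frac{\sin^kr\,\cos r}{k\big(\cos^2r+\frac{1}{k+2}\sin^2r\big)},\qquad 0\le r\le\frac\pi2 .
\end{equation}
Indeed, with $c=\frac{k+1}{k+2}$, the derivative of the right side is $\sin^{k-1}r\,\big(1-\frac{2c\sin^4r}{k(k+2)(1-c\sin^2r)^2}\big)$.

\medskip
\noindent{\bf The radial profile.} By \cite{AB95}, the eigenspace of $\lambda$ on $B$ is spanned by the functions $G(r)\omega_i$, where $G(0)=G'(R)=0$, $G'>0$ on $(0,R)$, and
\[G''+(n-1)\cot r\,G'+\Big(\lambda-\frac{n-1}{\sin^2r}\Big)G=0 .\]
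We normalize $G(R)=1$ and set $G=1$ on $[R,\pi/2]$. The function $\sin r$ solves the same equation with $n$ in place of $\lambda$. Hence
\begin{equation}\label{wr}
\sin^{n-1}r\,(G\cos r-G'\sin r)=(\lambda-n)\int_0^rG\sin^n,\qquad 0\le r\le R.
\end{equation}
Taking $r=R$ shows that $\lambda>n$. Therefore $G/\sin r$ decreases on $(0,\pi/2]$ and $0\le G'\le G/\sin r$. In particular $G\ge s^{-1}\sin r$ on $[0,R]$. Now \eqref{wr} at $r=R$ and \eqref{mills} with $k=n+2$ give $\Lambda\le(n+1)s^2+(n+2)\cos^2R$. The angular part of the Rayleigh quotient gives $\lambda\ge(n-1)/s^2$. Thus
\begin{equation}\label{Lam}
n-1\le\Lambda<n+2 .
\end{equation}

\medskip
\noindent{\bf Transplantation to an ellipsoid.} Let $v(r)=\int_0^r\sin^{n-1}$, and define
\[U(r)=\Big(\frac{v(R)}{v(r)}\Big)^{2/n},\qquad Q(r)=G^2\Big(\frac{s^2}{\sin^2r}-1\Big).\]
Both $U-1$ and $Q$ are positive in $B$ and negative in $H\setminus\overline B$, and $U(\pi/2)=\theta^{2/n}$. Since $v(r)=\int_0^{\sin r}u^{n-1}(1-u^2)^{-1/2}du$, the function $U\sin^2r$ decreases. Hence $UG^2$ decreases, and $\theta^{2/n}\le s^2$, which means $\gamma\le1$.

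The second part of the next lemma adapts the classical argument by which ellipsoids minimize the determinant of inertia.

\begin{lemma}\label{ell}
We have $|Q|\ge\gamma\,G^2|U-1|$ on $H$. Moreover, if $\rho:H\to[0,1]$ has positive integral and $m_i=\int_H\rho\,G^2\omega_i^2$, then
\begin{equation}\label{det}
\int_H(1_B-\rho)\,G^2(U-1)\ \ge\ \sum_{i=1}^nm_i-n\Big(\prod_{i=1}^nm_i\Big)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\sin^{-2}r$ with respect to $U$ is a positive multiple of $v^{1+2/n}\cos r/\sin^{n+2}r$. Logarithmic differentiation and \eqref{mills} with $k=n$ show that this is nonincreasing in $r$. So $s^2/\sin^2r$ is a convex function of $U\in[\theta^{2/n},\infty)$. Its difference quotient based at $U=1$ is smallest at the left endpoint, where it equals $\gamma$. This proves the first assertion.

For $y>0$ let $\psi(y)=\int_HG^2(U-y)_+$. Write $UG^2=F(U)$ and set $F=0$ on $(0,\theta^{2/n})$, so that $F$ is nondecreasing. Since $|\{U>y\}|=|B|y^{-n/2}$ for $y\ge\theta^{2/n}$,
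\[-\psi'(y)=\int_{\{U>y\}}G^2=\frac{n|B|}{2}\,y^{-n/2-1}\int_1^\infty F(yu)\,u^{-n/2-2}\,du .\]
Thus $-y^{n/2+1}\psi'(y)$ is nondecreasing. Integrating between $1$ and $y$ gives
\[\psi(y)\le\psi(1)+\tfrac2n|\psi'(1)|\,(y^{-n/2}-1)\qquad\text{for all }y>0 .\]
Take $y(\omega)=(\prod_jm_j)^{1/n}\sum_i\omega_i^2/m_i$. This quadratic form has determinant $1$, so the mean of $y^{-n/2}$ over $\mathbb S^{n-1}$ is $1$, by the formula for the volume of an ellipsoid. Consequently
\[\int_H\rho\,G^2\big(U-y(\omega)\big)\le\fint_{\mathbb S^{n-1}}\psi(y(\omega))\le\psi(1)=\int_BG^2(U-1).\]
Since $\int_H\rho\,G^2=\sum m_i$ and $\int_H\rho\,G^2y=n(\prod m_i)^{1/n}$, this is \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\mu_2(\Om)>0$. Let $\rho$ be given by Proposition \ref{fold} for $\Phi_i=G\omega_i$. With $m_i$ as above and $\bar m=\frac1n\sum m_i$, put
\[M_i=\frac{m_i}{\bar m},\qquad K_i=\frac{s^2}{\bar m}\int_H\rho\,|\nabla\Phi_i|^2,\qquad \delta=1-\Big(\prod_iM_i\Big)^{1/n}\in[0,1).\]
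Then $\sum M_i=n$ and
\begin{equation}\label{MK}
\frac{\lambda}{\mu_{i+1}(\Om)}\ge\frac{\Lambda M_i}{K_i}.
\end{equation}
From $|\nabla\Phi_i|^2=G'^2\omega_i^2+(1-\omega_i^2)G^2/\sin^2r$ we get
\[s^2|\nabla\Phi_i|^2+\Phi_i^2-G^2=s^2G'^2\omega_i^2+(1-\omega_i^2)Q .\]
The integral of this function against $\rho$ is $(K_i+M_i-n)\bar m$. Its integral over $B$ is $(\Lambda+1-n)\frac1n\int_BG^2$. The latter is at most $(\Lambda+1-n)\bar m$, by \eqref{Lam} and because $G$ is nondecreasing and $\int_H\rho=|B|$. As $G'=0$ outside $B$, subtraction and Lemma \ref{ell} yield
\begin{equation}\label{Ki}
K_i\le\Lambda+1-M_i-n\gamma\delta\,(1-p_i).
\end{equation}
Here $p_i$ is the mean of $\omega_i^2$ for the nonnegative weight $(1_B-\rho)G^2(U-1)$, so $p_i\ge0$ and $\sum p_i=1$. (If this weight vanishes, then $\delta=0$ and we take $p_i=1/n$.) Without its last term, \eqref{Ki} is essentially the estimate of \cite{HLT,CY}.

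Let $X=\Lambda-(n-1)\gamma\delta$. By \eqref{Ki}, $\frac1n\sum K_i\le X$. We bound $\frac1n\sum M_iK_i$ in two ways. First, let $u=\max_iM_i-1$. Then $\frac1n\sum(M_i-1)^2\ge u^2/(n-1)$, and \eqref{Ki} gives
\[\frac1n\sum_iM_iK_i-X\le\gamma\delta u-\frac{u^2}{n-1}\le\frac{(n-1)\gamma^2\delta^2}{4}.\]
Second, $|\nabla\Phi_i|^2\le G^2/\sin^2r\le\frac1{n-1}\sum_j|\nabla\Phi_j|^2$. Hence $K_i\le\frac n{n-1}X$ and
\[\frac1n\sum_iM_iK_i-X\le\frac X{n-1}\le\frac{n+2}{n-1}.\]
For $n\le7$ use the first bound and $\gamma\delta\le1$. For $n\ge7$ use the geometric mean $\frac12\gamma\delta\sqrt{n+2}$ of the two bounds, together with $(n+2)(n+9)\le4(n-1)^2$. In both cases the left side is at most $(n-1)\gamma\delta/\sqrt{n+9}$. Setting $\kappa'=(n+2)\kappa/\Lambda$, which lies in $(\kappa,1)$ by \eqref{Lam}, we have shown that
\[\frac1n\sum_iK_i\le\Lambda(1-\kappa'\delta),\qquad \frac1n\sum_iM_iK_i\le\Lambda(1-\kappa'\delta).\]
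By \eqref{MK}, the Cauchy--Schwarz inequality $\sum\frac{M_i}{K_i}\sum M_iK_i\ge n^2$, and the arithmetic--geometric mean inequality,
\[\frac1n\sum_{i=2}^{n+1}\frac\lambda{\mu_i(\Om)}\ge\frac1{1-\kappa'\delta},\qquad\Big(\prod_{i=2}^{n+1}\frac\lambda{\mu_i(\Om)}\Big)^{1/n}\ge\frac{1-\delta}{1-\kappa'\delta}.\]
Adding these with weights $1-\kappa'$ and $\kappa'$ gives \eqref{mixed} with $\kappa'$, hence with $\kappa$.

Since $\kappa<\kappa'$, equality in \eqref{mixed} forces $\mu_2(\Om)=\dots=\mu_{n+1}(\Om)=\lambda$. Then equality holds in \eqref{harm}, and $\Om$ consists of two equal balls. The converse is clear.

It remains to estimate $\gamma$. Since $\theta=v(R)/I_{n-1}$ and $I_{n-1}\le2/\sqrt n$, inequality \eqref{mills} gives
\[\theta\ge\frac{b\,s^n}{2+2b^2},\qquad\text{where }s^2=1-\frac{b^2}n .\]
Raising this to the power $2/n$ and using $e^{-x}\ge1-x$, we obtain
\begin{equation}\label{gam}
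1\le\frac1\gamma\le1+\frac2{b^2}\log\frac{2+2b^2}{b}.
\end{equation}
Also $1-\theta\le\cos R/I_{n-1}\le b$. Suppose that $n\to\infty$ and $\theta\to0$. Then $b$ stays away from $0$, so the lower bound for $\theta$ forces $b\to\infty$. Hence $\gamma\to1$ and $\kappa\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}
Suppose that $\prod_{i=2}^{n+1}\mu_i(\Om)\ge\lambda^n$. Multiply these eigenvalues by a common factor in $(0,1]$ to get numbers $\nu_1\le\dots\le\nu_n$ with
\[\nu_i\le\mu_{i+1}(\Om),\qquad\prod_{i=1}^n\nu_i=\lambda^n .\]
If all the $\nu_i$ equal $\lambda$, then $\Om$ consists of two equal balls by Theorem \ref{thm1}. So we assume that they do not, and look for a contradiction. For an admissible $\Phi$, set
\[L=\sum_{i=1}^n\big(|\nabla\Phi_i|^2-\nu_i\Phi_i^2\big).\]
By Proposition \ref{fold}, it suffices to find $\Phi$ such that
\begin{equation}\label{goal}
\int_H\rho L<0\qquad\text{for every }\rho:H\to[0,1]\text{ with }\int_H\rho=|B| .
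\end{equation}

\medskip
\noindent{\bf Large volumes.} Let $\eps=1-\theta$ be small. In this part the constants $C,c>0$, and those implied by $O(\cdot)$, are independent of $n$. The norms $\|\cdot\|_p$ refer to the normalized measure on $H$. We use the standard moment bounds
\begin{equation}\label{mom}
\|\sqrt n\cos r\|_4\le C,\qquad\Big\|\sum_i\zeta_i(n\omega_i^2-1)\Big\|_4\le C|\zeta|\quad(\zeta\in\R^n),
\end{equation}
which follow by writing a uniform point of the sphere as a normalized Gaussian vector.

\smallskip
\emph{Step 1: the ball.} We have
\[\eps=\frac1{I_{n-1}}\int_0^{\cos R}(1-u^2)^{n/2-1}du\ge\frac14\min(b,1),\]
so $b\le4\eps$. By \eqref{wr} at $r=R$, $\lambda-n\le\cos R/(I_{n+1}-\cos R)\le C\eps$. By \eqref{wr} again, $|(G/\sin r)'|\le\frac\pi2(\lambda-n)$ on $(0,R)$. Hence
\begin{equation}\label{near}
\lambda=n+O(\eps),\qquad\Lambda=n+O(\eps),\qquad G=(1+O(\eps))\sin r\quad\text{in }B.
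\end{equation}
In particular $\int_BG^2\ge c|H|$.

\smallskip
\emph{Step 2: the eigenvalues.} Write $\nu_i=\lambda(1+z_i)$, so that $z\ne0$. We claim that
\begin{equation}\label{zsmall}
|z|\le C\sqrt\eps,\qquad\sum_iz_i=\tfrac12|z|^2+O(|z|^3).
\end{equation}
Take $\rho$, $\bar m$, $M_i$ as in the proof of Theorem \ref{thm1}. For $\zeta\in\R^n$,
\[n\bar m\sum_i\zeta_i(M_i-1)=\int_H(\rho-1)\,G^2\sum_i\zeta_i(n\omega_i^2-1).\]
Since $\|\rho-1\|_2^2\le\eps$ and $n\bar m\ge c|H|$, it follows from \eqref{mom} that $\sum(M_i-1)^2\le C\eps$. By \eqref{MK} and \eqref{Ki},
\[\log(1+z_i)\le l_i:=\log\frac{\Lambda+1-M_i}{\Lambda M_i}=-\Big(1+\frac1\Lambda\Big)(M_i-1)+O\big((M_i-1)^2\big).\]
Thus $|l|\le C\sqrt\eps$. As $\sum\log(1+z_i)=0$, the nonnegative numbers $l_i-\log(1+z_i)$ have sum $\sum l_i\le C\eps$. This gives the first part of \eqref{zsmall}. The second follows by expanding $\sum\log(1+z_i)=0$.

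\smallskip
\emph{Step 3: the test functions.} Define
\[\Phi_i=\sqrt{w_i}\,(1+z_i\chi)\,G\omega_i,\qquad w_i=\frac{1+\Lambda}{1+s^2\nu_i},\qquad\chi=\alpha\sqrt n\,(\cos r-\cos R)_+,\]
where
\[\alpha=\frac{n+3}{n+2}\,d_n,\qquad d_n=\frac{\sqrt n}{(n+2)I_{n+1}}\le1 .\]
Note that $w_i=1-\frac\Lambda{1+\Lambda}z_i+O(z_i^2)$. Dropping the radial derivatives, we find
\begin{equation}\label{low}
s^2L\ge Q\,\Sigma+G^2\big(\ell+2\chi P_1+\chi^2P_2\big),
\end{equation}
with equality outside $B$, where
\begin{gather*}
\Sigma=\sum_iw_i(1+z_i\chi)^2(1-\omega_i^2),\qquad P_k=\sum_iz_i^k\big(w_i-(1+\Lambda)\omega_i^2\big),\\
\ell=\sum_iw_i-1-\Lambda=-1+O(\eps).
\end{gather*}
Outside $B$ we have $G=1$, $\chi=0$ and $Q\le0$, so $s^2L\le\ell$.

Inside $B$ we have $G^2\ell\ge\ell$ and $Q\ge1-s^{-2}\sin^2r\ge(\cos r-\cos R)^2$. The inequality $(1+x)^2\ge\frac12-x^2$ gives $\Sigma\ge\frac12(\frac{n-1}2-|z|^2\chi^2)\ge cn$. Thus $Q\Sigma\ge c\chi^2$, and \eqref{low} implies
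\[\ell-s^2L\le CP_1^2+\chi^2|P_2|\qquad\text{in }B.\]
By \eqref{mom} and \eqref{zsmall}, $\|P_1\|_4\le C|z|$ and $\|\chi^2P_2\|_2=\|\chi^2\|_2\|P_2\|_2\le C|z|^2$. For $\rho$ as in \eqref{goal} we have $\|1-\rho\|_2\le\sqrt\eps$, and therefore
\begin{equation}\label{err}
s^2\int_H(\rho-1_B)L=\int_H(\rho-1_B)(s^2L-\ell)\le\int_B(1-\rho)(\ell-s^2L)\le C\sqrt\eps\,|z|^2|H| .
\end{equation}

\smallskip
\emph{Step 4: the integral over the ball.} If $u$ is a Neumann eigenfunction of $B$ for $\lambda$ and $f$ is Lipschitz, then $\int_B|\nabla(fu)|^2=\int_Bu^2(\lambda f^2+|\nabla f|^2)$. Denote by $\langle\cdot\rangle$ the mean over $B$ with weight $G^2$. Using \eqref{zsmall},
\begin{align*}
\frac{n\int_BL}{\lambda\int_BG^2}&=\sum_iw_i\Big\langle\frac{z_i^2\chi'^2}\lambda-z_i(1+z_i\chi)^2\Big\rangle\\
&=|z|^2\Big(\frac{\Lambda}{1+\Lambda}-\frac12+\frac{\langle\chi'^2\rangle}{\lambda}-2\langle\chi\rangle+O(|z|)\Big).
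\end{align*}
By \eqref{near}, $\langle\chi'^2\rangle/\lambda=\alpha^2\frac{n+2}{n+3}+O(\eps)$ and $\langle\chi\rangle=\alpha d_n+O(\eps)$. The last bracket is therefore
\[\frac{n-1}{2(n+1)}-\frac{n+3}{n+2}\,d_n^2+O(\sqrt\eps).\]
Since $I_{n+1}^2\le\frac\pi{2(n+1)}$ and $n(n+1)^2(n+3)-(n-1)(n+2)^3=n^2+7n+8>0$,
\[\frac{n+3}{n+2}\,d_n^2\ge\frac2\pi\,\frac{n(n+1)(n+3)}{(n+2)^3}\ge\frac2\pi\,\frac{n-1}{n+1}.\]
As $\frac2\pi>\frac12$, we get $\int_BL\le-c|z|^2|H|$ when $\eps$ is below an absolute constant. Together with \eqref{err}, this proves \eqref{goal}, and hence case (i).

\medskip
\noindent{\bf Small areas.} Now let $n=2$. The ratio $\nu_2/\nu_1$ need not be close to $1$ here, so we compare with an ellipse instead of $B$. Let
\[\Psi^0(y)=\frac{J_1(\sqrt{\lambda_0}\,|y|)}{J_1(\sqrt{\lambda_0})}\,\frac y{|y|}\]
be the pair of first eigenfunctions of $\D$. For $|t|<1$ define
\[\Psi=\Psi^0+t\,(-Z_1,Z_2),\qquad Z_i=\Psi^0_i-\Big(\frac32-\sigma\Big)y_i+\frac{y_i^3}2,\qquad\sigma=\frac1{2(1+\lambda_0)},\]
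and
\[\mathcal L_t=(\partial_1\Psi_1)^2+(\partial_2\Psi_2)^2+\frac{1+t}{1-t}(\partial_2\Psi_1)^2+\frac{1-t}{1+t}(\partial_1\Psi_2)^2-\lambda_0|\Psi|^2 .\]
The following lemma is proved in the appendix.

\begin{lemma}\label{disc}
For $0\le t<1$ there are a continuous function $\widetilde{\mathcal L}\ge\mathcal L_t$ on $\overline\D$ and a number $\ell$ such that
\[\widetilde{\mathcal L}=\ell\ \text{ on }\partial\D,\qquad\widetilde{\mathcal L}\ge\ell+\frac{1-|y|^2}5\ \text{ in }\D,\qquad\fint_\D\widetilde{\mathcal L}\le-\frac{t^2}{500}.\]
\end{lemma}

\begin{lemma}\label{small}
For each $t_0\in(0,1)$ there is $R_0>0$ with the following property. Let $R\le R_0$, $\nu_1\nu_2=\lambda^2$ and $t=\frac{\nu_2-\nu_1}{\nu_2+\nu_1}\in[0,t_0]$. Then there is an admissible $\Phi$, with $\sum\nu_i\Phi_i^2$ bounded by an absolute constant, such that
\[\int_H\rho L\le-\frac{t^2}{1000}\,|B|\qquad\text{for every }\rho:H\to[0,1]\text{ with }\int_H\rho=|B|.\]
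\end{lemma}

\begin{proof}
We use the area-preserving coordinates $X=2\sin(r/2)\,\omega$. In them the inverse metric $g^{jk}(X)$ is smooth and $g^{jk}(0)=\delta_{jk}$. The ball is $B=\{|X|<\tau\}$ with $\tau=2\sin(R/2)$. Let $\Psi^{0,\tau}(y)$ be the value of $G\omega$ at $X=\tau y$. The rescaled metrics converge smoothly to the flat one, and $\lambda$ is simple among functions odd in $y_i$. Hence $\tau^2\lambda\to\lambda_0$ and $\Psi^{0,\tau}\to\Psi^0$ in $C^2(\overline\D)$ as $\tau\to0$.

Put $a_1=1/a_2=\big(\frac{1+t}{1-t}\big)^{1/4}$, so that $\nu_ia_i^2=\lambda$. The ellipse
\[\mathcal E=\{X=\tau(a_1y_1,a_2y_2):y\in\overline\D\}\]
has area $|B|$. On $\mathcal E$ we set $\Phi_i=\tau a_i\Psi^\tau_i(y)$, where $\Psi^\tau=\Psi^{0,\tau}+t(-Z_1,Z_2)$. Then $\sum\nu_i\Phi_i^2=\tau^2\lambda|\Psi^\tau|^2$ is bounded, and
\[L=\sum_{i,j,k}\frac{a_i^2}{a_ja_k}\,g^{jk}(X)\,\partial_j\Psi_i^\tau\,\partial_k\Psi_i^\tau-\tau^2\lambda|\Psi^\tau|^2=:\mathcal L_t+\mathcal R_t .\]
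As $\tau\to0$, the remainder $\mathcal R_t$ and its first two $t$-derivatives tend to $0$ in $C^1(\overline\D)$, uniformly for $|t|\le t_0$. The function $\mathcal R_0$ is radial and has mean zero; let $r_0$ be its boundary value. Also $\mathcal R_{-t}(y_2,y_1)=\mathcal R_t(y_1,y_2)$, so $\fint_\D\mathcal R_t$ is even in $t$. With $h=1-|y|^2$ it follows that
\[|\mathcal R_t-r_0|\le\eta\,(h+t),\qquad\Big|\fint_\D\mathcal R_t\Big|\le\eta t^2\qquad(0\le t\le t_0),\]
where $\eta=\eta(\tau)\to0$. Let $\ell'=\ell+r_0+\eta t$ and assume $\eta\le\frac1{10}$. By Lemma \ref{disc},
\[L\le\ell'\ \text{ on }\partial\mathcal E,\qquad\widetilde{\mathcal L}+\mathcal R_t-\ell'\ge\frac h{10}-2\eta t\ \text{ in }\mathcal E .\]

For small $\tau$, the set $\mathcal E$ is convex and its boundary has geodesic curvature $k\ge1$. Every point of $\overline H\setminus\mathcal E$ lies at a distance $d<\pi/2$ from $\mathcal E$. At such a point the nearest point projection $\Pi$ onto $\mathcal E$ has a differential of norm $(\cos d+k\sin d)^{-1}\le1$. We extend $\Phi$ as $\Phi\circ\Pi$. This map is admissible, and $L\le\ell'$ outside $\mathcal E$. Since $h$ is uniformly distributed on $[0,1]$,
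\begin{align*}
\frac1{|B|}\int_H\rho L&\le\ell'+\fint_\D(\widetilde{\mathcal L}+\mathcal R_t-\ell')_+\\
&\le\fint_\D(\widetilde{\mathcal L}+\mathcal R_t)+\int_0^1\Big(2\eta t-\frac h{10}\Big)_+dh\le\Big(-\frac1{500}+\eta+20\eta^2\Big)t^2 .
\end{align*}
This proves the lemma for small $\tau$.
\end{proof}

To finish case (ii) we need an absolute bound on $\nu_2/\nu_1$. It comes from Kr\"oger's averaging argument \cite{Kr}. Choose $N$ so that $D=(N+1)^2$ satisfies $4\le\theta D\le9$. Let $f_1,\dots,f_D$ be an orthonormal basis of the spherical harmonics of degree at most $N$. For each $j$,
\[\mu_3(\Om)\Big(\int_\Om f_j^2-\sum_{k=0}^2\Big(\int_\Om f_ju_k\Big)^2\Big)\le\int_\Om|\nabla f_j|^2 .\]
The sums $\sum f_j^2$ and $\sum|\nabla f_j|^2$ are constant on $\mathbb S^2$. Summing over $j$ and using Bessel's inequality, we get $\mu_3(\Om)(\theta D-3)\le\theta D^2$. Thus $\mu_3(\Om)\le81/\theta$, while $\lambda\ge s^{-2}\ge1/(2\theta)$. So $\nu_2/\nu_1=(\nu_2/\lambda)^2\le162^2$. Lemma \ref{small} therefore applies with an absolute $t_0$, and gives \eqref{goal} because $t>0$. Theorem \ref{thm2} is proved.\qed

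\begin{proof}[Proof of Corollary \ref{cor1}]
If $\theta\ge1-\eps_0$, then \eqref{mixed} holds for every $\kappa\in[0,1]$ by Theorem \ref{thm2}. Otherwise $b\ge1-\theta>\eps_0$. By \eqref{gam}, the constant in Theorem \ref{thm1} then has a positive absolute lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $k\in\{1,2\}$, normalize $|\Om|=k\pi$, and suppose that $\mu_k(\Om)\mu_{k+1}(\Om)\ge\lambda_0^2$. Put
\[t=\frac{\mu_{k+1}(\Om)-\mu_k(\Om)}{\mu_{k+1}(\Om)+\mu_k(\Om)}\in[0,1).\]
For small $\tau$ let $\Om_\tau=\{X\in\tau\Om\}\subset H$ and $B=\{|X|<\tau\}$. Then $|\Om_\tau|=k|B|$ and $\tau^2\mu_j(\Om_\tau)\to\mu_j(\Om)$. Take $\nu_1,\nu_2$ and $\Phi$ as in Lemma \ref{small} for this $t$. We have $\mu_{k+i-1}(\Om_\tau)\ge(1-o(1))\nu_i$ for $i=1,2$. The appropriate part of Proposition \ref{fold} gives a density $\rho$ with
\[-o(1)\le\frac1{|B|}\int_H\rho L\le-\frac{t^2}{1000}.\]
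Hence $t=0$, and $\mu_k(\Om)=\mu_{k+1}(\Om)\ge\lambda_0$. If $k=1$, then $\Om$ is a disc by the equality case of the Szeg\H{o}--Weinberger theorem. If $k=2$, then $\Om$ consists of two equal discs by the Euclidean equality case of \eqref{harm}.
\end{proof}

\section{Further remarks and open questions}\label{sec5}
\noindent{\bf One ball, and the Euclidean space.} Suppose that $\Om\cap(-\Om)=\emptyset$ and $|\Om|<|\Sn|/2$. Using the second part of Proposition \ref{fold}, the same proofs give the inequalities of Theorems \ref{thm1} and \ref{thm2} for $\mu_1,\dots,\mu_n$, with $|B|=|\Om|$ and $\theta=2|\Om|/|\Sn|$. This strengthens the spherical theorem of \cite{YZ}. Letting the volume tend to $0$, we obtain both versions of \eqref{mixed} in $\R^n$, with $\kappa=\frac{n-1}{n+2}\big(1-(n+9)^{-1/2}\big)$.

\medskip
\noindent{\bf What cannot be improved.} The geometric mean cannot be replaced by the arithmetic mean. A $3\times1$ rectangle has $|\Om|(\mu_2+\mu_3)=13\pi^2/3>4\pi\lambda_0$, so its small copies on $\mathbb S^2$ satisfy $\mu_2+\mu_3>2\lambda$. Nor can $\mu_{n+2}$ be included in the means. For the complement of a shrinking ball, $\lambda$ and $\mu_2,\dots,\mu_{n+1}$ tend to $n$, while $\mu_{n+2}$ tends to $2(n+1)$.

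\medskip
\noindent{\bf [Q1.]} {\it Does \eqref{geom} hold on $\mathbb S^2$ for every area?} Theorem \ref{thm2} covers both ends of the range, but with two different families of test functions.

\medskip
\noindent{\bf [Q2.]} {\it Does the ball maximize $\mu_1\cdots\mu_n$ in $\R^n$ for $n\ge3$?} Proposition \ref{fold} holds in every dimension. What is missing is an analogue of Lemma \ref{disc}.

\section{Appendix - proof of Lemma \ref{disc}}
\begin{proof}
The notation here is local. Put $Y_i=y_i^2$, $q=Y_1+Y_2$, $h=1-q$ and $P=Y_1Y_2$. The only numerical input is $3.3899<\lambda_0<3.39$, which gives $0.1138<\sigma<0.114$.

\smallskip
\emph{The Bessel function.} Write $\Psi^0=\phi(q)\,y$. Then
\[4q\phi''+8\phi'+\lambda_0\phi=0,\qquad\phi(1)=1,\qquad\phi'(1)=-\tfrac12 .\]
The coefficient of $h^k$ in the Taylor series of $\phi$ at $q=1$ is a positive multiple of $J_{k+1}(\sqrt{\lambda_0})$, so it is positive. Define $A$, $\beta$, $D$ by
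\[\phi=1+\frac h2+A,\qquad\beta=-2\phi'=1+D .\]
Then $A/h^2$ and $D/h$ increase with $h$. At $h=0$ they equal $(4-\lambda_0)/8$ and $(4-\lambda_0)/2$. At $h=1$ we use the alternating series at $q=0$:
\[\frac1{\phi(0)}\ge1-\frac{\lambda_0}8+\frac{\lambda_0^2}{192}-\frac{\lambda_0^3}{9216}>0.6318,\qquad\beta(0)=\frac{\lambda_0\phi(0)}4 .\]
So $\phi\le1.583$ and $\beta\le1.342$. Setting $W=\phi-\beta q=\frac32h+A-qD$, we obtain
\begin{equation}\label{AD}
0.076\le\frac A{h^2}\le0.083,\qquad0.305\le\frac Dh\le0.342,\qquad1.158\le\frac Wh\le1.583 .
\end{equation}

\smallskip
\emph{Expansion in $t$.} Let $E=\sigma+A$ and $\{i,j\}=\{1,2\}$. Then
\begin{gather*}
Z_i=y_i\Big(E-\frac{Y_j}2\Big),\qquad\partial_iZ_i=E-\frac{Y_j}2-DY_i,\\
\partial_i\Psi^0_i=\phi-\beta Y_i,\qquad\partial_jZ_i=\partial_j\Psi_i^0=-\beta y_1y_2 .
\end{gather*}
The two off-diagonal terms of $\mathcal L_t$ therefore add up to $2(1-t^2)\beta^2P$. So $\mathcal L_t$ is a quadratic polynomial in $t$. Expanding, and using $(1+\lambda_0)\sigma=\frac12$,
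\[\mathcal L_t=\mathcal L_0+2t\,(Y_2-Y_1)\,S+t^2(\Gamma_0-P\,\Gamma_1),\]
where the following are functions of $q$ alone:
\begin{align*}
\mathcal L_0&=W^2+\phi^2-\lambda_0q\phi^2,\\
S&=\sigma(\phi-\beta)-(\beta+\lambda_0\phi)A-DW,\\
\Gamma_0&=(2-\lambda_0q)E^2-qE(1+2D)+q^2\big(\tfrac14+D^2\big),\\
\Gamma_1&=\tfrac52+2D+4D^2+\tfrac14\lambda_0q-2\lambda_0E .
\end{align*}

\smallskip
\emph{Bounds on the coefficients.} All of them follow from \eqref{AD}. Since $(q\phi^2)'=\phi W\ge1.158h$, we have $1-q\phi^2\ge0.579h^2$. Hence
\begin{equation}\label{b1}
\mathcal L_0-(1-\lambda_0)\ge1.34h^2+(h+0.402h^2)+0.579\lambda_0h^2\ge h+3.7h^2 .
\end{equation}
Next, $0\le\phi-\beta\le0.278h$ and $\beta+\lambda_0\phi\le6.71$, so
\begin{equation}\label{b2}
2|S|\le0.07h+2.2h^2 .
\end{equation}
Also
\begin{equation}\label{b3}
\Gamma_1\ge2.5+0.61(h+q)+0.37h^2-0.773-0.563h^2\ge2 .
\end{equation}
Split $\Gamma_0=\Gamma_*+T$, where
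\[\Gamma_*=(2-\lambda_0q)\sigma^2-q\sigma+\frac{q^2}4,\qquad T=(2-\lambda_0q)(2\sigma+A)A-qA-2qED+q^2D^2 .\]
Then $T(1)=0$, and
\begin{gather*}
\Gamma_*-\Gamma_*(1)=\big(\lambda_0\sigma^2+\sigma-\tfrac12\big)h+\tfrac14h^2\ge-0.343h+\tfrac14h^2,\\
T\ge-2ED-\big(1+\lambda_0(2\sigma+A)\big)A\ge-0.135h-0.171h^2 .
\end{gather*}
Therefore
\begin{equation}\label{b4}
\Gamma_0-\Gamma_0(1)\ge-0.48h .
\end{equation}
In the other direction,
\begin{align*}
T&\le4\sigma A+2A^2-(1+2\lambda_0\sigma)qA-2\sigma qD+q^2D^2\\
&\le0.038h^2+0.014h^4-0.134qh^2-0.069qh+0.117q^2h^2,
\end{align*}
so $\int_0^1T\,dq\le-0.003$. As $\int_0^1\Gamma_*\,dq=\frac1{12}-\frac\sigma2+(2-\frac{\lambda_0}2)\sigma^2\le0.031$, we get
\begin{equation}\label{b5}
\fint_\D\Gamma_0=\int_0^1\Gamma_0\,dq\le0.028 .
\end{equation}

\smallskip
\emph{Conclusion.} Let $\vartheta=\min(2,h+6h^2)$ and
\[\widetilde{\mathcal L}=\mathcal L_0+2t(Y_2-Y_1)S+t^2(\Gamma_0-P\vartheta),\qquad\ell=1-\lambda_0+t^2\Gamma_0(1).\]
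By \eqref{b3}, $\widetilde{\mathcal L}\ge\mathcal L_t$. On $\partial\D$ we have $S=\vartheta=0$, so $\widetilde{\mathcal L}=\ell$. Since $P\le\frac14$, the bounds \eqref{b1}, \eqref{b2} and \eqref{b4} give
\[\widetilde{\mathcal L}-\ell\ge(h+3.7h^2)-(0.07h+2.2h^2)-0.48h-\frac{h+6h^2}4=\frac h5 .\]
Finally, $\mathcal L_0$ has mean zero because the $\Psi^0_i$ are eigenfunctions, and $(Y_2-Y_1)S$ has mean zero by symmetry. The angular mean of $P$ is $q^2/8$, so
\[\fint_\D P\vartheta=\frac18\int_0^{1/2}(1-h)^2(h+6h^2)\,dh+\frac14\int_{1/2}^1(1-h)^2\,dh=\frac{77}{2560}>0.03 .\]
With \eqref{b5}, this gives $\fint_\D\widetilde{\mathcal L}\le-t^2/500$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB93} M.~S. Ashbaugh and R.~D. Benguria. Universal bounds for the low eigenvalues of Neumann Laplacians in $n$ dimensions. {\em SIAM J. Math. Anal.}, 24:557--570, 1993.

\bibitem{AB95} M.~S. Ashbaugh and R.~D. Benguria. Sharp upper bound to the first nonzero Neumann eigenvalue for bounded domains in spaces of constant curvature. {\em J. London Math. Soc. (2)}, 52:402--416, 1995.

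\bibitem{BBC} R.~D. Benguria, B.~Brandolini and F.~Chiacchio. A sharp estimate for Neumann eigenvalues of the Laplace--Beltrami operator for domains in a hemisphere. {\em Commun. Contemp. Math.}, 22:1950018, 2020.

\bibitem{BH} D.~Bucur and A.~Henrot. Maximization of the second non-trivial Neumann eigenvalue. {\em Acta Math.}, 222:337--361, 2019.

\bibitem{BMN} D.~Bucur, E.~Martinet and M.~Nahon. Sharp inequalities for Neumann eigenvalues on the sphere. arXiv:2208.11413, 2022.

\bibitem{CY} D.~Chen and C.~Yang. Sharp shifted reciprocal sums of Neumann eigenvalues on space forms. arXiv:2607.25927, 2026.

\bibitem{DS} G.~Dai and Y.~Sun. Sharp Neumann eigenvalue means on triangles. arXiv:2609.38953, 2026.

\bibitem{FH} E.~Fadell and S.~Husseini. An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems. {\em Ergodic Theory Dynam. Systems}, 8$^*$:73--85, 1988.

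\bibitem{FL} P.~Freitas and R.~S. Laugesen. Two balls maximize the third Neumann eigenvalue in hyperbolic space. arXiv:2009.09980, 2020.

\bibitem{GNP} A.~Girouard, N.~Nadirashvili and I.~Polterovich. Maximization of the second positive Neumann eigenvalue for planar domains. {\em J. Differential Geom.}, 83:637--661, 2009.

\bibitem{HLT} Y.~He, Y.~Li and Q.~Tang. A proof of the Ashbaugh--Benguria conjecture for reciprocal sums of Neumann eigenvalues. arXiv:2606.08271, 2026.

\bibitem{Kr} P.~Kr\"oger. Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space. {\em J. Funct. Anal.}, 106:353--357, 1992.

\bibitem{LS} R.~S. Laugesen and B.~A. Siudeja. Maximizing Neumann fundamental tones of triangles. {\em J. Math. Phys.}, 50:112903, 2009.

\bibitem{LW} Y.~Li and Z.~Wang. Spectral and geometric stability for the reciprocal sum of Neumann eigenvalues. arXiv:2607.19008, 2026.

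\bibitem{Ma} J.~Matou\v{s}ek. {\em Using the Borsuk--Ulam theorem}. Springer, Berlin, 2003.

\bibitem{Sz} G.~Szeg\H{o}. Inequalities for certain eigenvalues of a membrane of given area. {\em J. Rational Mech. Anal.}, 3:343--356, 1954.

\bibitem{We} H.~F. Weinberger. An isoperimetric inequality for the $N$-dimensional free membrane problem. {\em J. Rational Mech. Anal.}, 5:633--636, 1956.

\bibitem{XW} C.~Xia and Q.~Wang. On a conjecture of Ashbaugh and Benguria about lower eigenvalues of the Neumann Laplacian. arXiv:1808.09520, 2018.

\bibitem{YL} W.~Yan and S.~Li. The Szeg\H{o}--Weinberger inequality on the sphere under a half-volume constraint. arXiv:2612.34125, 2026.

\bibitem{YZ} J.~You and H.~Zhang. Reciprocal sums of Neumann eigenvalues in non-Euclidean space forms. arXiv:2606.27848, 2026.

\end{thebibliography}

\end{document}
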